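\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Doeblin condition\\
for ODEs with semi-Markov switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the motion obtained by following finitely many vector
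fields in random order, for holding times which need not be exponential and
may depend on the position. Hurth and Strickler proved that Lie bracket
conditions produce petite and small sets for this process in two situations,
one based on fast switching and the other on analyticity. We give a short,
self-contained proof of their theorem. It covers both situations by one
argument and takes no result from control theory. The idea is to maximise the
rank of the endpoint map among trajectories that the process is able to
follow. The fast switching hypothesis is weakened along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Take finitely many vector fields $F^i$, $i\in E$, on $\R^d$, and a random
piecewise constant signal $I$ with values in $E$. We are interested in the law
of the solution to
\[
\frac{dX_t}{dt}=F^{I_t}(X_t).
\]
For exponential holding times, Bakhtin and Hurth \cite{BH12} and Bena\"im,
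Le~Borgne, Malrieu and Zitt \cite{BLMZ15} showed that a condition on the Lie
brackets of the $F^i$ at a single point forces the transition probabilities of
$(X,I)$ to dominate, locally, a multiple of Lebesgue measure. A Doeblin
condition of this kind is the main step towards unique and exponential
ergodicity.

Exponential laws exclude natural features such as a minimal delay between two
switches. For general holding times, one obtains a Markov process by adding to
$(X,I)$ the age $\tau$ of the current state. Li, Liu and Cui \cite{LLC19}
treated signals that do not depend on $X$ and whose holding times have
densities bounded away from zero. Hurth and Strickler removed both
restrictions. Their main result \cite[Theorem~2]{HS25} derives the Doeblin
condition for $(X,\tau,I)$ from the bracket conditions in either of the
following situations, stated here informally:
\begin{enumerate}
\item the holding times have a density component near $0$;
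\item the holding times have a density component somewhere, the $F^i$ are
analytic, and the transitions allowed at every position connect all the states.
\end{enumerate}

The proof in \cite[Section~8]{HS25} starts from Theorems~4 and~5 of
\cite{BH12}, which rest on geometric control theory \cite[Chapter~3]{J97} and
provide a composition of flows that is a submersion in the time variables. The
process may be unable to follow this composition. It is therefore repaired:
further states are inserted and, in the second situation, the times are moved
by analytic continuation. The lower bound is then obtained by adapting two
lemmas of \cite{BLMZ15} and by tracking Lebesgue decompositions through
iterated kernels, conditioning and pushforwards.

Here we consider from the outset only trajectories that the process can
follow, so that nothing has to be repaired. Among them, we keep those whose
endpoint map has the largest rank. For each state $a$, let $\Vc_a$ be the
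space of vector fields lying in the range of the differential of the endpoint
map, for all such trajectories that end in state $a$. Adding one switch and
differentiating once gives
\[
F^a\in\Vc_a,\qquad \Vc_b\subset\Vc_a,\qquad [F^a,\Vc_b]\subset\Vc_a
\]
whenever the transition from $a$ to $b$ is allowed. By irreducibility the
spaces $\Vc_a$ coincide. Hence they contain every bracket, and the rank is
full. This argument replaces both the imported theorems and the repair. The
strong bracket condition is reduced to the weak one by adding a clock, and a
change of variables finishes the proof. Besides the basic properties of flows,
we use only the inverse function theorem and the identity theorem for analytic
functions of one variable.

Several of the ideas are old. Raising the rank by appending flows, and
treating time as a coordinate, are classical in accessibility theory; see
Sussmann and Jurdjevic \cite{SJ72}, Krener \cite{K74} and, for discrete time,
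Jakubczyk and Sontag \cite{JS90}. Obtaining brackets as derivatives of
pulled-back vector fields is familiar from the orbit theorem \cite{S73}; see
also \cite[Section~7]{BLMZ15} for an explicit construction of submersions.
Boarotto and Sigalotti \cite[Section~3.1]{BS19} adapt Krener's induction to
dwell times when the bracket condition holds everywhere and all transitions
are allowed. For switched linear systems, Cheng \cite[Section~3.1]{C26}
maximises the dimension of a reachable space and then inserts short visits in
order to respect a graph. Our Lemma~\ref{lem:cov} is a standard fact, close to
\cite[Lemmas~6.2 and~6.3]{BLMZ15}, and we include its proof. What appears to be
new is the maximisation under the constraints of the process, together with the
use of the spaces $\Vc_a$.

Section~\ref{sec:setting} describes the process, Section~\ref{sec:result}
states the theorem, and Section~\ref{sec:proof} contains the proof.

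\section{Setting and notation}
\label{sec:setting}

We work in the framework of \cite{HS25}. The set $E$ is finite, and $\Leb_m$
is Lebesgue measure on $\R^m$.

\subsection{Standing assumption and state space}

The following assumption is in force throughout.

\begin{assumption}
\label{hyp:standing}
For each $i\in E$:
\begin{enumerate}
\item the vector field $F^i$ is $C^\infty$, and its flow $\varphi^i_t(x)$ is
defined for $t$ in a maximal interval $(-s^i(x),\infty)$;
\item $\mu^i$ is a probability measure on $\R_+$ with no atom at $0$;
\item $\lambda^i:\R^d\to[\lambda_{\min},\lambda_{\max}]$ is continuous, where
$0<\lambda_{\min}\le\lambda_{\max}<\infty$.
\end{enumerate}
Moreover, $Q(x)=(q_{i,j}(x))_{i,j\in E}$ is an irreducible stochastic matrix
with zero diagonal, which depends continuously on $x\in\R^d$.
\end{assumption}

Put $G^i(t)=\mu^i((t,\infty))$. For $z=(x,s,i)\in\R^d\times\R_+\times E$ with
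$s<s^i(x)$, let
\[
\Lambda_z(t)=\int_{-s}^t\lambda^i(\varphi^i_r(x))\,dr,\qquad t\ge0.
\]
This function is continuous in $(z,t)$, and $C^1$ in $t$ with
$\Lambda_z'\ge\lambda_{\min}$. The state space $K$ consists of those $z$ for
which $G^i(\Lambda_z(0))>0$, and we write $K^i=\{(x,s):(x,s,i)\in K\}$. With
$z=(x,s,i)\in K$ we associate the probability measure
\begin{equation}
\label{eq:muz}
\mu_z(C)=\frac{\mu^i(\Lambda_z(C))}{G^i(\Lambda_z(0))},
\qquad C\subset(0,\infty)\text{ Borel}.
\end{equation}

\subsection{The process $(X,\tau,I)$}

Started at $z=(x,s,i)\in K$, the process $Z=(X,\tau,I)$ moves along
$t\mapsto(\varphi^i_t(x),s+t,i)$ during a holding time $S_1$ of law $\mu_z$.
With $y=\varphi^i_{S_1}(x)$, it then jumps to $(y,0,j)$ with probability
$q_{i,j}(y)$, and starts afresh from there. We denote the successive holding
times by $S_1,S_2,\dots$

Since $G^j(0)=1$ and $G^j$ is right-continuous, we can fix $\delta>0$ such that
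\begin{equation}
\label{eq:delta}
G^j(\lambda_{\max}\delta)\ge\tfrac12\qquad\text{for all }j\in E.
\end{equation}
Given the past, each of $S_2,S_3,\dots$ then exceeds $\delta$ with probability
at least $1/2$. In particular, the switching times do not accumulate. We write
$P_t(z,\cdot)$ for the law of $Z_t$ and
\[
R(z,\cdot)=\int_0^\infty e^{-t}P_t(z,\cdot)\,dt
\]
for the resolvent. The process $Z$ is Markov \cite[Section~2]{HS25}, but only
the above description of it will be used.

\section{Small and petite sets}
\label{sec:result}

\subsection{Bracket conditions}

The Lie bracket of two vector fields is $[F,Y]=DY\,F-DF\,Y$.

\begin{definition}
Let $\F$ (resp.\ $\G$) be the smallest set of vector fields that contains all
the $F^a$ (resp.\ all the differences $F^a-F^b$) and is stable under
$Y\mapsto[F^a,Y]$ for every $a\in E$. The \emph{weak} (resp.\ \emph{strong})
\emph{bracket condition} holds at $x$ if the vectors $Y(x)$ with $Y\in\F$
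(resp.\ $Y\in\G$) span $\R^d$.
\end{definition}

Each of these conditions holds on an open set of points.

\subsection{The Doeblin condition}

\begin{definition}
A point $t>0$ is \emph{$\mu^i$-regular} if $\mu^i$ dominates a positive
multiple of $\Leb_1$ on some open interval containing $t$.
\end{definition}

Equivalently, the absolutely continuous part of $\mu^i$ has a density that is
bounded away from zero near $t$.

\begin{assumption}
\label{hyp:fast}
Each $\mu^i$ has regular points arbitrarily close to $0$.
\end{assumption}

\begin{assumption}
\label{hyp:analytic}
Each $\mu^i$ has a regular point and each $F^i$ is analytic. Moreover, $Q$ is
\emph{globally irreducible}: the pairs $(a,b)$ such that $q_{a,b}>0$ on all of
$\R^d$ are the edges of a strongly connected graph on $E$.
\end{assumption}

\begin{theorem}
\label{thm:main}
Let Assumption~\ref{hyp:fast} or Assumption~\ref{hyp:analytic} hold. Fix
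$x^*\in\R^d$ and $i\in E$, and put $z^*=(x^*,0,i)$.
\begin{enumerate}
\item Under the weak bracket condition at $x^*$, one can find a neighbourhood
$U$ of $z^*$ in $K$, a state $j$, a nonempty open set $V\subset K^j$ and $c>0$
such that
\[
R(z,A\times\{j\})\ge c\,\Leb_{d+1}(A\cap V)
\qquad\text{for all $z\in U$ and all Borel $A\subset K^j$.}
\]
Thus $U$ is a petite set.
\item Under the strong bracket condition at $x^*$, the same statement holds
with $P_T$ in place of $R$, for some $T>0$. Thus $U$ is a small set and $z^*$
is a Doeblin point.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2]{HS25}, except that Assumption~\ref{hyp:fast} replaces
the stronger requirement that every point of some interval $(0,\varepsilon_0)$
be regular. The uniform law on $\bigcup_{k\ge1}[4^{-k},2\cdot4^{-k}]$ meets the
former condition but not the latter. For the consequences of the theorem on
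unique and exponential ergodicity, see \cite[Corollary~1]{HS25}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}: trajectories of maximal rank}
\label{sec:proof}

A \emph{control sequence} of length $n\ge0$ is a pair $(\tbf,\ibf)$ with
$\tbf=(t_1,\dots,t_n)\in(0,\infty)^n$ and $\ibf=(i_1,\dots,i_{n+1})\in E^{n+1}$.
It prescribes a time $t_k$ in state $i_k$ for $k=1,\dots,n$, followed by a
switch to the \emph{last state} $i_{n+1}$. Starting from
$z_0=z=(x,s,i_1)\in K$ and $x_0=x$, the positions after the successive switches
are
\begin{equation}
\label{eq:zk}
x_k=\varphi^{i_k}_{t_k}(x_{k-1}),\qquad z_k=(x_k,0,i_{k+1}),\qquad 1\le k\le n.
\end{equation}
We call $\Phi^{\ibf}_{\tbf}(x)=x_n$ the \emph{endpoint}, and we put
$|\tbf|=t_1+\dots+t_n$.

\begin{definition}
The sequence $(\tbf,\ibf)$ is \emph{feasible} from $z=(x,s,i_1)$ if, for
$1\le k\le n$, the point $\Lambda_{z_{k-1}}(t_k)$ is $\mu^{i_k}$-regular and
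$q_{i_k,i_{k+1}}(x_k)>0$.
\end{definition}

We need one proposition and one lemma. They are proved in
Sections~\ref{ssec:rank} and~\ref{ssec:cov}.

\begin{proposition}
\label{prop:rank}
Let Assumption~\ref{hyp:fast} or Assumption~\ref{hyp:analytic} hold, and let
$z^*=(x^*,0,i)$.
\begin{enumerate}
\item Under the weak bracket condition at $x^*$, there is a sequence
$(\tbf^*,\ibf)$, feasible from $z^*$, such that
$\tbf\mapsto\Phi^{\ibf}_{\tbf}(x^*)\in\R^d$ is a submersion at $\tbf^*$.
\item Under the strong bracket condition at $x^*$, there is such a sequence for
which $\tbf\mapsto(\Phi^{\ibf}_{\tbf}(x^*),|\tbf|)\in\R^{d+1}$ is a submersion
at $\tbf^*$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:cov}
Let $\mathcal D\subset\R^m$ be open and let $\Psi:\R^d\times\mathcal D\to\R^p$
be $C^1$. Suppose that $\Psi(x^*,\cdot)$ is a submersion at some
$v^*\in\mathcal D$. Then there are $c>0$, a neighbourhood $U_0$ of $x^*$ and a
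nonempty open set $V\subset\Psi(x^*,\mathcal D)$ such that
\[
\Leb_m\{v\in\mathcal D:\Psi(x,v)\in A\}\ge c\,\Leb_p(A\cap V)
\qquad\text{for all $x\in U_0$ and all Borel $A\subset\R^p$.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(\tbf^*,\ibf)$ from the corresponding point of
Proposition~\ref{prop:rank}. Let $n$ be its length and $j$ its last state. For
the process started at $z=(x,s,i)$, the law of $(S_1,\dots,S_n)$, restricted to
the event that the first states visited are $i_1,\dots,i_{n+1}$, is
\begin{equation}
\label{eq:law}
\prod_{k=1}^n q_{i_k,i_{k+1}}(x_k)\,\mu_{z_{k-1}}(dt_k),
\end{equation}
with $x_k$ and $z_k$ given by \eqref{eq:zk}. By feasibility, there are
$\kappa>0$ and open intervals $J_k$ such that $\mu^{i_k}\ge\kappa\,\Leb_1$ on
$J_k$ and such that the conditions
\[
\Lambda_{z_{k-1}}(t_k)\in J_k,\qquad q_{i_k,i_{k+1}}(x_k)>\kappa
\qquad(1\le k\le n)
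\]
hold at $(z,\tbf)=(z^*,\tbf^*)$. By continuity they hold on $U\times B$, where
$U\subset K^i\times\{i\}$ is a neighbourhood of $z^*$ in $K$ and
$B=B_1\times\dots\times B_n\subset(0,\infty)^n$ is a bounded open box
containing $\tbf^*$. For $(z,\tbf)\in U\times B$ and Borel $C\subset B_k$,
formula \eqref{eq:muz} gives
\[
\mu_{z_{k-1}}(C)\ge\mu^{i_k}(\Lambda_{z_{k-1}}(C))
\ge\kappa\lambda_{\min}\Leb_1(C).
\]
Hence, for $z\in U$, the measure \eqref{eq:law} dominates $c_0\Leb_n$ on $B$,
where $c_0=(\kappa^2\lambda_{\min})^n$.

Let $\Theta(y,r)=(\varphi^j_r(y),r)$. This is a local diffeomorphism on
$\R^d\times(0,\delta)$, and it takes values in $K^j$ by \eqref{eq:delta}. Given
that the process has followed $(\tbf,\ibf)$, we have $S_{n+1}>\delta$ with
probability at least $1/2$, and in that case
$Z_{|\tbf|+r}=(\Theta(\Phi^{\ibf}_{\tbf}(x),r),j)$ for $0<r<\delta$. Therefore,
for $z\in U$, $T>0$ and Borel $A\subset K^j$,
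\begin{equation}
\label{eq:lower}
P_T(z,A\times\{j\})\ge\frac{c_0}{2}
\int_{\{\tbf\in B\,:\,0<T-|\tbf|<\delta\}}
\one_A\bigl(\Theta(\Phi^{\ibf}_{\tbf}(x),T-|\tbf|)\bigr)\,d\tbf.
\end{equation}

For point~1, multiply \eqref{eq:lower} by $e^{-T}$, integrate in $T$ and
substitute $r=T-|\tbf|$:
\[
R(z,A\times\{j\})\ge\frac{c_0}{2}\int_{B\times(0,\delta)}e^{-|\tbf|-r}\,
\one_A\bigl(\Theta(\Phi^{\ibf}_{\tbf}(x),r)\bigr)\,d\tbf\,dr.
\]
The exponential factor is bounded away from zero, and
$(\tbf,r)\mapsto\Theta(\Phi^{\ibf}_{\tbf}(x^*),r)$ is a submersion at
$(\tbf^*,\delta/2)$ by point~1 of Proposition~\ref{prop:rank}.

For point~2, take $T=|\tbf^*|+\delta/2$. The domain of integration in
\eqref{eq:lower} is then an open neighbourhood of $\tbf^*$, and
$\tbf\mapsto\Theta(\Phi^{\ibf}_{\tbf}(x^*),T-|\tbf|)$ is a submersion at
$\tbf^*$ by point~2 of Proposition~\ref{prop:rank}.

In both cases, Lemma~\ref{lem:cov} bounds the integral from below by a positive
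multiple of $\Leb_{d+1}(A\cap V)$, uniformly in $x\in U_0$, for some nonempty
open set $V\subset K^j$. It remains to shrink $U$ so that $x\in U_0$ for all
$(x,s,i)\in U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}
\label{ssec:rank}

Steps~1 and~2 prove point~1, and Step~3 deduces point~2 from it. The
difference between the two assumptions is confined to Step~1.

\medskip
\noindent\emph{Step 1: available transitions and holding times.}
Under Assumption~\ref{hyp:fast}, let $O$ be an open ball around $x^*$ on which
the weak bracket condition holds and the positive entries of $Q(x^*)$ stay
positive, and let ``of class $\Cc$'' mean $C^\infty$. Under
Assumption~\ref{hyp:analytic}, let $O$ be the set of all points where the weak
bracket condition holds, and let ``of class $\Cc$'' mean analytic. (If both
assumptions hold, use either one.) The fields in $\F$ and the flows
$(u,y)\mapsto\varphi^a_u(y)$ are of class $\Cc$.

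Write $a\to b$ if $q_{a,b}>0$ on all of $O$. In both cases this graph on $E$ is
strongly connected, and every state has an outgoing edge. For $y\in O$ and
$a\in E$, put
\[
\mathcal S(y,a)=\bigl\{u>0:\ \varphi^a_u(y)\in O\text{ and }
\Lambda_{(y,0,a)}(u)\text{ is $\mu^a$-regular}\bigr\}.
\]
We claim that $\mathcal S(y,a)$ is nonempty and that, for every
$f:[0,\infty)\to\R^d$ of class $\Cc$ and every linear subspace $W\subset\R^d$,
\begin{equation}
\label{eq:identity}
f(\mathcal S(y,a))\subset W\quad\Longrightarrow\quad
f(0)\in W\ \text{ and }\ f'(0)\in W.
\end{equation}
Note that $\Lambda_{(y,0,a)}$ is an increasing homeomorphism of $[0,\infty)$.
Under Assumption~\ref{hyp:fast}, the set $\mathcal S(y,a)$ therefore contains a
sequence tending to $0$. Along this sequence we pass to the limit first in
$f(u)$ and then in $(f(u)-f(0))/u$.

Under Assumption~\ref{hyp:analytic}, the point $\Lambda_{(y,0,a)}(u)$ is
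$\mu^a$-regular for all $u$ in some open interval. Choose $Y_1,\dots,Y_d\in\F$
linearly independent at $y$. The function
$u\mapsto\det(Y_1,\dots,Y_d)(\varphi^a_u(y))$ is analytic on $[0,\infty)$ and
nonzero at $0$, so its zeros are isolated. Away from them,
$\varphi^a_u(y)\in O$. Thus $\mathcal S(y,a)$ contains an open interval. The
identity theorem, applied to $\ell\circ f$ for each linear form $\ell$
vanishing on $W$, shows that $f$ takes all its values in $W$. This proves the
claim.

\medskip
\noindent\emph{Step 2: the maximal rank is $d$.}
Consider all sequences $(\tbf,\ibf)$ that are feasible from $z^*$ and whose
endpoint $y=\Phi^{\ibf}_{\tbf}(x^*)$ lies in $O$. To each of them attach the
subspace
\[
W=\operatorname{span}\bigl\{\partial_{t_k}\Phi^{\ibf}_{\tbf}(x^*):
1\le k\le n\bigr\}\subset\R^d.
\]
The sequence of length $0$ is one of them, with $y=x^*$ and $W=\{0\}$. Call
such a sequence \emph{maximal} if $\dim W$ is as large as possible among them.
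For $a\in E$, let $\Vc_a$ be the set of vector fields $Y$ of class $\Cc$ on
$\R^d$ such that
\[
Y(y)\in W\quad\text{for every maximal sequence with last state $a$.}
\]

Let $a\to b$, take a maximal sequence with last state $a$, and let
$u\in\mathcal S(y,a)$. Append $u$ to $\tbf$ and $b$ to $\ibf$. The new sequence
is feasible, its last state is $b$, and its endpoint $\varphi^a_u(y)$ lies in
$O$. By the chain rule and the identity
$\partial_u\varphi^a_u(y)=D\varphi^a_u(y)F^a(y)$, its subspace is
\[
W'=D\varphi^a_u(y)\bigl(W+\R F^a(y)\bigr).
\]
The matrix $D\varphi^a_u(y)$ is invertible and $\dim W'\le\dim W$. Hence
$F^a(y)\in W$, and the new sequence is again maximal, with
$W'=D\varphi^a_u(y)W$. For $Y\in\Vc_b$, it follows that
\[
f(u):=\bigl(D\varphi^a_u(y)\bigr)^{-1}\,Y(\varphi^a_u(y))\in W
\qquad\text{for all }u\in\mathcal S(y,a).
\]
The function $f$ is of class $\Cc$ on $[0,\infty)$. Since
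$D\varphi^a_u(y)=\mathrm{Id}+u\,DF^a(y)+o(u)$, we have $f(0)=Y(y)$ and
$f'(0)=[F^a,Y](y)$. By \eqref{eq:identity}, both vectors lie in $W$. As the
maximal sequence with last state $a$ was arbitrary, we have shown that
\[
F^a\in\Vc_a,\qquad\Vc_b\subset\Vc_a,\qquad[F^a,\Vc_b]\subset\Vc_a
\qquad\text{whenever }a\to b.
\]

By the second relation and strong connectivity, all the $\Vc_a$ are equal. By
the other two, this common set contains $\F$. For any maximal sequence, $W$
therefore contains $Y(y)$ for all $Y\in\F$. These vectors span $\R^d$ because
$y\in O$. So $W=\R^d$, which is point~1.

\medskip
\noindent\emph{Step 3: adding a clock.}
Suppose that the strong bracket condition holds at $x^*$. On $\R^d\times\R$,
consider the fields $\hat F^a(x,\theta)=(F^a(x),1)$, whose flows are
$(\varphi^a_t(x),\theta+t)$. Keep the laws $\mu^a$, and regard $\lambda^a$ and
$Q$ as functions of $(x,\theta)$ that do not depend on $\theta$. The new system
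satisfies the same assumptions as the old one. We have
\[
\hat F^a-\hat F^b=(F^a-F^b,0),\qquad[\hat F^a,(Y,0)]=([F^a,Y],0)
\]
for every smooth vector field $Y$ on $\R^d$. Thus each $(Y,0)$ with $Y\in\G$ is
a linear combination of the $\hat F^a$ and their iterated brackets. Together
with $\hat F^i$, these fields span $\R^{d+1}$ at $(x^*,0)$. The new system
therefore satisfies the weak bracket condition at $(x^*,0)$, and point~1
applies to it. A sequence is feasible from $((x^*,0),0,i)$ exactly when it is
feasible from $z^*$, and its new endpoint is
$(\Phi^{\ibf}_{\tbf}(x^*),|\tbf|)$. This gives point~2. \qed

\subsection{Proof of Lemma~\ref{lem:cov}}
\label{ssec:cov}

The kernel of $D_v\Psi(x^*,v^*)$ has dimension $m-p$. Choose a linear map
$L:\R^m\to\R^{m-p}$ that is injective on this kernel. Then
\[
H(x,v)=(x,\Psi(x,v),Lv)
\]
has an invertible differential at $(x^*,v^*)$. By the inverse function theorem,
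$H$ maps an open neighbourhood $\Omega$ of $(x^*,v^*)$ diffeomorphically onto a
product $U_0\times V\times V'$ of open balls. Taking the balls small, we may
assume that $|\det DH|\le M$ on $\Omega$ for some constant $M$. (If $m=p$, then
$V'$ is a point, to which we give measure $1$.)

Fix $x\in U_0$. Since $H$ preserves the first coordinate,
$v\mapsto(\Psi(x,v),Lv)$ is a diffeomorphism from
$\Omega_x=\{v:(x,v)\in\Omega\}$ onto $V\times V'$, with Jacobian determinant
$\det DH(x,v)$. In particular, $V\subset\Psi(x^*,\mathcal D)$. This
diffeomorphism sends $\{v\in\Omega_x:\Psi(x,v)\in A\}$ onto
$(A\cap V)\times V'$, so that
\[
\Leb_p(A\cap V)\,\Leb_{m-p}(V')\le M\,\Leb_m\{v\in\mathcal D:\Psi(x,v)\in A\}.
\]
The lemma follows with $c=\Leb_{m-p}(V')/M$. \qed

\end{document}
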